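# A short proof of the Apruzzese–Igusa theorem on longest maximal green sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Apruzzese and Igusa proved that the longest maximal green sequences of a quiver of type $\widetilde A_{a,b}$ have length $\binom{a+b}{2}+ab$. They also classified the sets of stable modules of these sequences and decided which sets come from a central charge. We give a short proof of all three results. It rests on a stronger fact that is easier to prove: the stable modules of *every* maximal green sequence lie in one of their sets.

## 1. The theorem

### Modules

Fix a field $K$ and integers $a,b\ge1$, and put $n=a+b$. Let $\varepsilon:\mathbb Z\to\{\pm1\}$ be $n$-periodic, with $a$ *plus* indices and $b$ *minus* indices in each period. The quiver $Q$ has vertex set $\mathbb Z/n$. Its $i$th arrow is $i\leftarrow i+1$ if $i$ is plus, and $i\to i+1$ if $i$ is minus. To *translate* indices is to add a common multiple of $n$.

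For $i<j$, the string module $M_{ij}$ has basis $e_{i+1},\dots,e_j$, with $e_m$ at the vertex $m \bmod n$. For $i<m<j$, the $m$th arrow acts by $e_{m+1}\mapsto e_m$ if $m$ is plus, and by $e_m\mapsto e_{m+1}$ if $m$ is minus. All other actions are zero. Put $M_{ii}=0$ and $\delta=(1,\dots,1)$.

The only outside result we need is the classical list of indecomposables [BR]:

> A finite-dimensional indecomposable $KQ$-module either has dimension vector $d\delta$, or is $M_{ij}$ for a pair with $i\not\equiv j\pmod n$. The pair is unique up to translation.

### Stability

We use the definitions of [AI]. For $\theta\in\mathbb R^n$, write $\theta(M)=\theta\cdot\underline{\dim}\,M$. A nonzero module $M$ is *$\theta$-semistable* if $\theta(M)=0$ and $\theta(U)\le0$ for all submodules $0\ne U\subsetneq M$. It is *$\theta$-stable* if these inequalities are strict. Stable modules are indecomposable, and the semistable modules are the iterated extensions of stable ones.

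A *green path* is a $C^1$ path $t\mapsto\gamma_t\in\mathbb R^n$ such that:

- all coordinates are negative for $t\ll0$ and positive for $t\gg0$;
- $\gamma'_t(M)>0$ whenever $M$ is $\gamma_t$-semistable.

A module is *(semi)stable for $\gamma$* if it is $\gamma_t$-(semi)stable for some $t$. Suppose that only finitely many indecomposables are semistable for $\gamma$, and that they are all stable, at distinct times. Listed in order, they form a *maximal green sequence* (MGS). Their dimension vectors give exactly the $c$-vector sequences of Keller's maximal green sequences ([Ke], [I, Theorem C]), but we do not use this.

A *central charge* is the same thing as a *linear* path $\lambda_t=t\mathbf v-\mathbf u$ with all coordinates of $\mathbf v$ positive. Every such path is green.

### The sets $\mathcal S_{k\ell}$

Let $k$ be plus and $\ell$ minus, with $k<\ell<k+n$. Up to translation there are $ab$ such pairs. Put

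$$A^\circ=\{\text{plus } i: k<i<k+n\},\qquad B^\circ=\{\text{minus } i:\ell-n<i<\ell\},$$

and let $A=A^\circ\cup\{\ell\}$ and $B=B^\circ\cup\{k\}$. The *blocks*

$$\dots,\ A-n,\ B,\ A,\ B+n,\ A+n,\ \dots$$

partition $\mathbb Z$. Let $\mathcal S_{k\ell}$ be the set of modules $M_{ij}$ with $i,j$ in the same block or in adjacent blocks. This is the set of the same name in [AI]. Since $|A|=a$ and $|B|=b$, its size is

$$N=\binom a2+\binom b2+2ab=\binom{a+b}2+ab .$$

**Theorem.**

1. *The modules of any MGS form a subset of some $\mathcal S_{k\ell}$.*
2. *Each $\mathcal S_{k\ell}$ is the set of modules of an MGS. Hence the maximum length of an MGS is $N$, and the $\mathcal S_{k\ell}$ are exactly the sets of modules of the longest ones.*
3. *If $(a,b)\ne(2,2)$, the $ab$ sets $\mathcal S_{k\ell}$ are distinct. The signs ${+}{-}{+}{-}$ give two sets, and the signs ${+}{+}{-}{-}$ give three.*
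4. *$\mathcal S_{k\ell}$ is the set of stable modules of a central charge if and only if there are no indices*
$$k<p<q<\ell<r<s<k+n\quad\text{with } p,s \text{ plus and } q,r\text{ minus}.\tag{$*$}$$
*When there are none, the MGS in part 2 can be given by a linear path.*

### Previous work and what is new

Parts 2–4 are the main theorem of Apruzzese and Igusa [AI]. Kase [Ka] had found the maximum length for $b=1$. Kase and Nakashima [KN] later found it in types $\widetilde D$ and $\widetilde E$, and Barkley and Defant [BD] studied the lengths for oriented cycles. I know of no proof of parts 2–4 other than that of [AI].

From [AI] I take the following ideas: looking at the lowest plus and highest minus index when the path crosses $\delta^\perp$, drawing modules as chords, and splicing two linear paths. The four chords used in §5 are also theirs. Lemmas 1 and 3 are known tools and are proved here in full.

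There are three simplifications.

- **Upper bound and classification.** Part 1 is not stated in [AI]. It follows from one table of exact sequences. This replaces their wire diagrams, their Two-, Three- and Four-Point Lemmas, and their counting argument with its equality case. One band module replaces the inductive construction in their Finiteness Lemma.
- **Existence.** One construction, governed by one midpoint inequality, replaces their separate linear and nonlinear constructions. Stability polygons and the Deletion Lemma are not needed.
- **Nonlinearity.** Averaging two zigzag functions replaces their reduction to $\widetilde A_{3,3}$ and the deformation argument there.

## 2. Every MGS lies in some $\mathcal S_{k\ell}$

The first lemma is a form of the usual monotonicity of green paths (compare [AI, §3] and [BST]).

**Lemma 1.** *Let $M$ be stable for a green path $\gamma$, let $0\ne U\subsetneq M$, and let $c\in\mathbb R$. Then $\gamma_c(U)<0$ or $\gamma_c(M/U)>0$.*

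*Proof.* Let $M$ be stable at time $t_0$. For $c=t_0$ the claim is the definition of stability.

The function $g(t)=\max_{0\ne X\subseteq M}\gamma_t(X)$ is a maximum of finitely many $C^1$ functions. If $g(t)=0$, then every $X$ attaining the maximum is $\gamma_t$-semistable, so $\gamma_t'(X)>0$. Thus $g$ passes from negative to positive at each of its zeros, and so $t_0$ is its only zero. For $c<t_0$ we get $\gamma_c(U)\le g(c)<0$.

The same argument for the minimum over nonzero quotients of $M$ gives $\gamma_c(M/U)>0$ for $c>t_0$. ∎

Next we list the strings outside $\mathcal S_{k\ell}$. Let $i<j$ with $i\not\equiv j$. If $i$ is plus, translate so that $k\le i<k+n$. Reading off the blocks, we see that $M_{ij}\in\mathcal S_{k\ell}$ exactly when

$$
\begin{cases}
j\le k+n & \text{for } j\text{ plus},\\
j\le \ell & \text{for } j\text{ minus and } i=k,\\
j<\ell+n & \text{for } j\text{ minus and } i>k.
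\end{cases}\tag{1}
$$

The case where $i$ is minus follows by *symmetry*: reversing all signs and replacing $(k,\ell)$ by $(\ell,k+n)$ leaves the chain of blocks unchanged.

Hence $M_{ij}\notin\mathcal S_{k\ell}$ exactly when a translate of $(i,j)$ occurs in the following table. Each row also gives a nonzero proper submodule $U$.

| signs of $i,j$ | position | $U$ | $M_{ij}/U$ |
|---|---|---|---|
| $+,+$ | $i<k<j$ | $M_{ik}$ | $M_{kj}$ |
| $-,-$ | $i<\ell<j$ | $M_{\ell j}$ | $M_{i\ell}$ |
| $+,-$ | $[i,j]\supsetneq[k,\ell]$ | $M_{ik}\oplus M_{\ell j}$ | $M_{k\ell}$ |
| $-,+$ | $[i,j]\supsetneq[\ell,k+n]$ | $M_{\ell,k+n}$ | $M_{i\ell}\oplus M_{k+n,j}$ |

Let $\gamma$ be any green path, and choose a time $c$ with $\gamma_c(\delta)=0$. Define *heights* $y_i$, up to a common constant, by

$$\gamma_c(M_{ij})=y_i-y_j .$$

They are $n$-periodic. Choose a lowest plus index $k$ and a highest minus index $\ell$, with $k<\ell<k+n$. Let $R$ be the module with $K$ at each vertex and the identity on each arrow.

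**Proposition 2.** *If $y_k>y_\ell$, then $R$ is stable for $\gamma$. If $y_k\le y_\ell$, then every module stable for $\gamma$ lies in $\mathcal S_{k\ell}$.*

*Proof.* A nonzero proper submodule of $R$ is a direct sum of strings $M_{pq}$ with $p$ minus and $q$ plus. If $y_k>y_\ell$, each has $\gamma_c(M_{pq})\le y_\ell-y_k<0$. So $R$ is $\gamma_c$-stable.

Now suppose $y_k\le y_\ell$. We also have $y_k\le y_m$ for all plus $m$, and $y_m\le y_\ell$ for all minus $m$. In each row of the table these inequalities give, summand by summand,

$$\gamma_c(U)\ge0\ge\gamma_c(M/U).\tag{2}$$

If $M$ has dimension vector $d\delta$, let $U$ be its part at the vertices $\ell+1,\dots,k+n$. This is a nonzero proper submodule with $\gamma_c(U)=d(y_\ell-y_k)\ge0$. Since $\gamma_c(M)=0$, (2) holds again.

So every indecomposable outside $\mathcal S_{k\ell}$ has a submodule satisfying (2). By Lemma 1 it is not stable. ∎

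**Proof of part 1.** Suppose $R$ is stable for $\gamma$. In the definition of $R$, replace $K$ by $K^d$ and one identity map by a Jordan block with eigenvalue $1$. The result is an indecomposable iterated self-extension of $R$, so it is semistable for $\gamma$. This holds for every $d$, so $\gamma$ does not give an MGS. Thus the second case of Proposition 2 applies to every MGS. ∎

## 3. When two sets coincide

**Proof of part 3.** By (1), $\ell$ is the largest minus index $j$ with $M_{kj}\in\mathcal S_{k\ell}$. So the set and $k$ together determine $\ell$. By symmetry, the set and $\ell$ determine $k$.

If $a=1$, then $k$ is unique modulo $n$. If $a\ge3$, let $i<m<j$ be consecutive plus indices. Then $i\not\equiv j$, and the table shows that $M_{ij}\notin\mathcal S_{k\ell}$ exactly when $m\equiv k$. So the set determines $k$ modulo $n$. This settles $a\ne2$, and $b\ne2$ is symmetric.

Let $a=b=2$, with signs listed from the index $1$. Two different pairs can give the same set only if they differ in both entries modulo $n$.

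- For ${+}{-}{+}{-}$, the pairs $(1,2)$ and $(3,4)$ both give the blocks $\{2m,2m+1\}$. The pairs $(1,4)$ and $(3,6)$ both give the blocks $\{2m-1,2m\}$. So there are two sets.
- For ${+}{+}{-}{-}$, the pairs $(1,3)$ and $(2,4)$ both give the blocks $\{2m,2m+1\}$, while $M_{14}\in\mathcal S_{14}\setminus\mathcal S_{23}$. So there are three sets. ∎

## 4. The construction

A linear path $\lambda$ is described by points $P_i=(x_i,y_i)$, $i\in\mathbb Z$, with $x_i$ strictly increasing and $P_{i+n}-P_i$ independent of $i$. The correspondence is

$$\lambda_t(M_{ij})=t(x_j-x_i)-(y_j-y_i).$$

This vanishes when $t$ is the slope of the chord $P_iP_j$. If the $y_i$ are periodic, they are the heights of §2 for $c=0$.

**Lemma 3** (the chord criterion of [AI]). *$M_{ij}$ is stable for $\lambda$ if and only if each $P_m$ with $i<m<j$ is on the correct side of the chord $P_iP_j$: strictly above if $m$ is plus, and strictly below if $m$ is minus.*

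*Proof.* Let $t$ be the slope of the chord and put $f_m=y_m-tx_m$. Then $f_i=f_j$ and $\lambda_t(M_{pq})=f_p-f_q$. The condition says that $\varepsilon_m(f_m-f_i)>0$. It is necessary because $M_{im}$ is a submodule for plus $m$, and $M_{mj}$ is a submodule for minus $m$.

Conversely, assume the condition. A nonzero proper submodule spanned by basis vectors is a direct sum of strings $M_{pq}$ with $(p,q)\ne(i,j)$. Here $p=i$ or $p$ is minus, and $q=j$ or $q$ is plus. Each summand has $f_p-f_q<0$.

An arbitrary submodule $U$ reduces to this case. Consider the nonzero vectors of $U$ that lie at a single vertex, and take the last basis vector occurring in each. These basis vectors span a subspace with the same dimension vector as $U$. It is a submodule, because each arrow preserves the order of the basis vectors that it does not kill. ∎

**Proof of part 2 and of sufficiency in part 4.** Fix $(k,\ell)$. Call the translates of $k$ and $\ell$ *special*, and all other indices *ordinary*.

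*Step 1: the points.* Choose strictly increasing abscissae for the ordinary indices, with $x_{i+n}=x_i+12$, as follows. The indices in $(\ell,k+n)$ get abscissae in $(5,7)$. For the indices in $(k,\ell)$ there are two cases.

- If no plus precedes a minus in $(k,\ell)$, place the minus indices in $(-3,-1)$ and the plus indices in $(1,3)$. Set $\rho=3$.
- Otherwise place them all in $(-1,1)$. Set $\rho=4$.

The abscissae of $A^\circ$ and $B^\circ$ lie in $(1,7)$ and $(-7,-1)$ in the first case, and in $(-1,7)$ and $(-7,1)$ in the second. In both cases

$$\left|\frac{x_i+x_j}{2}\right|<\rho\qquad(i\in A^\circ,\ j\in B^\circ).\tag{3}$$

For small $\eta>0$, define periodic heights by

$$y_k=-\eta,\qquad y_\ell=\eta,\qquad y_i=\varepsilon_i(1-\eta x_i^2)\quad(i\in A^\circ\cup B^\circ).$$

Complete these data to two linear paths by setting

$$x_\ell=-x_k=\rho\ \text{ for }\lambda^+,\qquad x_\ell=-x_k=6-\rho\ \text{ for }\lambda^- .$$

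Both sequences of abscissae are strictly increasing. We have $\lambda_0^+=\lambda^-_0$, and $\lambda^+=\lambda^-$ if $\rho=3$.

*Step 2: the chords.* We claim that for small $\eta>0$, each $M_{ij}\in\mathcal S_{k\ell}$ has one of these properties:

- it is stable for both paths;
- its chord rises and it is stable for $\lambda^+$;
- its chord falls and it is stable for $\lambda^-$.

We check Lemma 3 for each $i<m<j$. There are finitely many triples up to translation, so strict inequalities at $\eta=0$ persist for small $\eta$. At $\eta=0$ the special points lie on the horizontal axis, and each ordinary point $P_m$ has height $\varepsilon_m$.

(a) *$m$ is ordinary.* At $\eta=0$ the height of $P_m$ is extreme. So $P_m$ is on the correct side for both paths, unless $i,m,j$ are all ordinary and of one sign. In that case they lie in one block. For $\eta>0$ the three points then lie on a parabola, concave for plus and convex for minus, and $P_m$ is again on the correct side.

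(b) *$m$ is special and $i,j$ have the same sign.* By the table, this sign is opposite to that of $m$. At least one of $i,j$ is ordinary, since $i\not\equiv j$. So at $\eta=0$ the open chord is strictly below the axis if $m$ is plus, and strictly above it if $m$ is minus. Thus $P_m$ is on the correct side for both paths.

(c) *$m$ is special, $i$ is plus and $j$ is minus.* By (1), after translation we have $i\in A^\circ$, $j\in B^\circ+n$ and $m\in\{\ell,k+n\}$. At $\eta=0$ the chord falls and meets the axis at its midpoint. By (3), this point lies in $(6-\rho,6+\rho)$, which is $(x_\ell,x_{k+n})$ for $\lambda^-$. So $P_m$ is on the correct side for $\lambda^-$.

(d) *$m$ is special, $i$ is minus and $j$ is plus.* Symmetrically, after translation we have $i\in B^\circ$, $j\in A^\circ$ and $m\in\{k,\ell\}$. At $\eta=0$ the chord rises and, by (3), meets the axis in $(-\rho,\rho)$. This interval is $(x_k,x_\ell)$ for $\lambda^+$. So $P_m$ is on the correct side for $\lambda^+$.

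This proves the claim.

*Step 3: the path.* For either path, the slopes $(y_j-y_i)/(x_j-x_i)$ of the members of $\mathcal S_{k\ell}$ are distinct nonzero linear functions of $y_1,\dots,y_n$. So after a small periodic perturbation of the heights, they take distinct nonzero values. The claim still holds, $k$ is the lowest plus index, $\ell$ is the highest minus index, and $y_k<y_\ell$. By Proposition 2, neither path has a stable module outside $\mathcal S_{k\ell}$.

If $\rho=3$, let $\gamma=\lambda^+=\lambda^-$. If $\rho=4$, let $\gamma$ be the $C^1$ path

$$\gamma_t=\lambda^-_{t^3}\quad(t\le0),\qquad \gamma_t=\lambda^+_{t^3}\quad(t\ge0).$$

By the claim, the stable modules of $\gamma$ are exactly the members of $\mathcal S_{k\ell}$, and they occur at distinct nonzero times. In particular nothing is semistable at $t=0$. At all other times the coordinates of $\gamma'_t$ are positive, so $\gamma$ is green.

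An indecomposable that is semistable for $\gamma$ is an iterated extension of $d$ copies of a single $M\in\mathcal S_{k\ell}$. The entries of the dimension vector of an indecomposable differ by at most $1$, and $\underline{\dim}\,M$ is not constant. Hence $d=1$. So $\gamma$ gives an MGS, which proves part 2.

Finally, suppose there are no indices as in $(*)$. Then either no plus precedes a minus in $(k,\ell)$, or no minus precedes a plus in $(\ell,k+n)$. In the first case $\rho=3$ and $\gamma$ is linear. In the second case, apply Steps 1 and 2 to the opposite signs and the pair $(\ell,k+n)$, for which $\rho=3$. Reflect the points in the horizontal axis to return to the original signs. Step 3 then gives a linear path. ∎

## 5. The obstruction

**Proof of necessity in part 4.** Suppose that $(*)$ holds and that $\mathcal S_{k\ell}$ is the set of stable modules of a linear path $\lambda$. Shift time so that $\lambda_0(\delta)=0$. Then the heights are periodic.

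Since $R$ is not stable, Proposition 2 gives $\mathcal S_{k\ell}\subseteq\mathcal S_{k'\ell'}$ and $y_{k'}\le y_{\ell'}$, where $k'$ is a lowest plus index and $\ell'$ a highest minus index. Both sets have size $N$, so they are equal. Condition $(*)$ forces $a,b\ge3$, so by part 3 the two pairs agree up to translation. Hence

$$y_k,\ y_q,\ y_r\ \le\ y_\ell.\tag{4}$$

Let $F$ be the periodic piecewise linear function whose graph joins $\dots,P_{r-n},P_p,P_r,P_{p+n},\dots$. Let $G$ be the one whose graph joins $\dots,P_{s-n},P_q,P_s,P_{q+n},\dots$. Since $p,s\in A$ and $q,r-n\in B$, every segment of these zigzags is the chord of a member of $\mathcal S_{k\ell}$. Lemma 3 gives

$$F(x_k),\,G(x_k)<y_k,\qquad F(x_\ell),\,G(x_\ell)>y_\ell.\tag{5}$$

By (4) and (5), $F$ strictly decreases on $[x_p,x_r]$ and $G$ strictly increases on $[x_q,x_s]$. By periodicity, $F$ strictly increases on $[x_r,x_{p+n}]$ and $G$ strictly decreases on $[x_{s-n},x_q]$.

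So some convex combination $H$ of $F$ and $G$ has a constant value $h$ on $[x_q,x_r]$. Both $F$ and $G$ decrease on $[x_p,x_q]$, and both increase on $[x_r,x_s]$. Hence

$$H(x_p)>h,\qquad H(x_{s-n})=H(x_s)>h.$$

The function $H$ is affine on $[x_{s-n},x_p]$, and this interval contains $x_k$. Together with (5), this gives

$$y_k>H(x_k)>h=H(x_\ell)>y_\ell,$$

contradicting (4). This completes the proof of the Theorem. ∎

## 6. The other headline results of [AI]

Parts 2 and 3 contain Theorems M1–M3 of [AI]. Their statements L1–L4 follow quickly.

**Some longest MGS is always linear (L2).** Choose a plus index $k$ followed by a minus index $\ell=k+1$. Then $(*)$ is impossible.

**When nonlinear sets occur (L3).** If $a\le2$ or $b\le2$, then $(*)$ is impossible, so every $\mathcal S_{k\ell}$ comes from a central charge. If $a,b\ge3$, take $a$ plus signs followed by $b$ minus signs. Then $(*)$ holds with
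$$(k,p,q,\ell,r,s)=(2,\,3,\,a+1,\,a+2,\,a+3,\,n+1).$$

**The oriented cycle (L4).** Let $n\ge3$, let all signs be plus, and impose $\mathrm{rad}^{n-1}=0$. The indecomposables of this Nakayama algebra are the $M_{ij}$ with $0<j-i<n$. Lemmas 1 and 3 hold with the same proofs. Given a green path, let $k$ be a lowest index. The first row of the table shows that all stable modules lie in
$$\mathcal S_k=\{M_{ij}:k\le i<j\le k+n,\ j-i<n\},$$
which has $\binom n2+n-1$ elements. The points $P_i=(i,(i-k)(k+n-i))$, $k\le i\le k+n$, make all of $\mathcal S_k$ stable. Perturbing as in Step 3 gives a linear MGS. The $n$ sets are distinct, because $M_{m-1,m+1}\notin\mathcal S_k$ exactly when $m\equiv k$.

**Type $A_n$ (L1).** Here the argument is essentially that of [AI]. The points $P_i=(i,\varepsilon_i\,i(n-i))$, $0\le i\le n$, lie on the boundary of a strictly convex region, with the plus points on top and the minus points below. By Lemma 3, all indecomposables are stable for the corresponding central charge, which has $\mathbf v=(1,\dots,1)$.
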